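\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\PP}{\mathcal P}
\newcommand{\gm}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lip}{\langle}
\newcommand{\rip}{\rangle}

\begin{document}

\title[Characters of $p$-adic Groups]{An Integration Formula for Characters of $p$-adic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Character formula, discrete series, unipotent radical, intertwining operator, Plancherel measure}
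\subjclass{Primary 22E35, Secondary 22E50}

\begin{abstract}
Let $G$ be a connected reductive group over a $p$-adic field, with no restriction on $p$. We give a closed formula for the character of every irreducible tempered representation of $G$, including every non-cuspidal discrete series, in terms of integrals over unipotent radicals of the twisted characters of its supercuspidal support. The same integrals give Harish-Chandra's $\mu$-function, Arthur's weighted characters, and the Fourier transforms of elliptic orbital integrals. They are built from a map which extends the Goldberg--Shahidi Norm from the unipotent radical to the whole group.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$, and let $G$ be the group of $F$-points of a connected reductive group. Let $P=MN$ and $\bar P=M\bar N$ be opposite parabolic subgroups, and let $\sigma$ be an irreducible representation of $M$. The character of the induced representation $I_P(\sigma)$ is obtained from that of $\sigma$ by van Dijk's formula \cite{vD}. That formula does not separate the constituents of $I_P(\sigma)$, and for $P\neq G$ it gives zero on the elliptic set.

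Shahidi \cite{Sh} and Goldberg and Shahidi \cite{GS} proposed to extract finer information from the \emph{twisted} character of $\sigma$. For classical groups they use a Bruhat decomposition of the elements of $N$, encoded in a map $\Norm$, to express the residue of an intertwining operator by an integral of characters. The integration formula of Mitra and Spallone \cite{MS1} was made for this purpose; see also \cite{Sp}, \cite{Li}, \cite{MS2}. The residue decides whether $I_P(\sigma)$ is reducible. In this paper we show that, for every $G$, integrals of the same kind give the Plancherel measure itself and the characters of the constituents.

For $g=nm\bar n$ in the open cell $NM\bar N$, put $m(g)=m$. Let $W_\sigma$ be the stabilizer of $\sigma$ in the Weyl group of $M$. Each $w\in W_\sigma$ gives a twisted character $\Theta_w$ on $M$, with $\Theta_1=\Theta_\sigma$, and we put
\begin{equation*}
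\phi_w(g)=\delta_P^{1/2}(m(g))\,\Theta_w(m(g)).
\end{equation*}
Let $K$ be a special maximal compact subgroup, and $\PP(M)$ the set of parabolic subgroups $Q=MN_Q$. For $\gm\in G$ we consider
\begin{equation*}
\int_K\int_{\bar N\cap \bar N_Q}\int_{\bar N\cap N_{w^{-1}Q}}\phi_w(u_2\dot w^{-1}u_1\,k\gm k^{-1})\,du_2\,du_1\,dk.
\end{equation*}
After three unramified characters are inserted (Definition \ref{zeta}), this becomes a rational function $Z_{w,Q}(\gm;\la,\la',\nu)$. It depends on $\sigma$ only through $\Theta_w$. Our main result is:

\begin{thm}\label{main}
Let $\pi$ be an irreducible square-integrable representation of $G$. Embed $\pi$ in $I_P(\sigma)$ with $\sigma$ supercuspidal, and choose $v\in\pi$ and $\check v\in I_P(\check\sigma)$ with $\lip v,\check v\rip=1$. Then for almost every $\gm\in G$,
\begin{equation*}
\Theta_\pi(\gm)=\frac{d(\pi)}{d(\sigma)}\ \lim_{(\la,\nu)\to 0}\ \sum_{w\in W_\sigma}\ \sum_{Q\in\PP(M)}c_{w,Q}(\la,\nu)\,Z_{w,Q}(\gm;\la,\la,\nu),
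\end{equation*}
\begin{equation*}
\text{where }\ c_{w,Q}(\la,\nu)=\mu_Q(\la)\,\eps_Q(\la-w\nu)\,\big\lip J_{P|w^{-1}\bar Q}(\nu)A_w^{-1}J_{\bar Q|P}(\la)v,\check v\big\rip .
\end{equation*}
\end{thm}

Here $d$ denotes formal degree, $\mu_Q$ is a product of rank one $\mu$-functions, $\eps_Q$ is the geometric series of a lattice cone, the $J$'s are standard intertwining operators, and $A_w$ is translation by $w$. The limit is taken along any generic line. The coefficients $c_{w,Q}$ do not depend on $\gm$, and involve a single vector of $\pi$. This vector is what distinguishes discrete series with the same supercuspidal support.

One further polynomial factor gives the character of any irreducible tempered representation (Theorem \ref{tempered}). When $G$ is split and $M$ is a torus, all the $Z_{w,Q}$ are Igusa zeta functions of explicit polynomials.

For $w=1$ the integral runs over $M\backslash G$. Write $\phi_\sigma$ for $\phi_1$, and $v_M$ for Arthur's weight. A star will indicate the regularization of Section \ref{Planch}.

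\begin{thm}\label{planch}
Let $\sigma$ be any irreducible representation of $M$. For almost every $\gm\in G$ we have the identities of rational functions of $\la$
\begin{equation*}
\begin{split}
\Theta_{I_P(\sigma_\la)}(\gm)&=\mu(\sigma_\la)\int^*_{M\backslash G}\phi_{\sigma_\la}(x\gm x^{-1})\,dx,\\
\mathcal J_M(\sigma_\la,\gm)&=\mu(\sigma_\la)\int^*_{M\backslash G}\phi_{\sigma_\la}(x\gm x^{-1})\,v_M(x)\,dx,
\end{split}
\end{equation*}
where $\mathcal J_M(\sigma_\la,\cdot)$ is the density of the (unnormalized) weighted character.
\end{thm}

The left side of the first identity is van Dijk's, so the identity computes the whole $\mu$-function from $\Theta_\sigma$. The second gives the Fourier transform of the elliptic orbital integrals of $G$ in terms of elliptic tempered characters of Levi subgroups (Corollary \ref{FT}). For $\SL_2$ and odd $p$ this transform was computed by Sally and Shalika \cite{SS}; its general relation to weighted characters is due to Arthur \cite{A1}, \cite{A3}.

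There are earlier character formulas valid for all $G$. Schneider and Stuhler \cite{ScSt} use the action of $\gm$ on spaces of fixed vectors of $\pi$. Kazhdan and Yom Din \cite{KY} average a matrix coefficient of a tempered $\pi$ over conjugates, and \cite{AGKS} makes this effective. These formulas start from the action of $G$ on $\pi$. In ours all the dependence on $\gm$ is carried by supercuspidal characters of $M$, and we know of no earlier formula of this type for general discrete series.

Several ingredients are borrowed. Taking the trace of the kernel of an intertwining operator goes back to \cite{GGP} for $\SL_2$, and was used with analytic continuation by Flicker and Kazhdan \cite{FK}. The function $\phi_\sigma$ is the analogue of the one used by Harish-Chandra for holomorphic discrete series \cite{HC1}. We also use Arthur's asymptotic inner product formula, and the argument of \cite{KY} for Lemma \ref{growth}. The new step is Proposition \ref{projector}, which writes a projector onto $\pi$ as a \emph{linear} combination of products of two intertwining operators. The trace of each product is then computed geometrically.

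We do not compute supercuspidal characters, and we do not evaluate the integrals in closed form or prove endoscopic identities for them. The words ``almost every'' lose no information, since characters are locally constant on the regular set.

The paper is organized as follows. Section \ref{Prelim} fixes notation. In Section \ref{Zeta} we define the integrals $Z_{w,Q}$, identify them as traces, and write some of them with matrices. In Section \ref{Inner} we show that Arthur's asymptotic formula is exact for supercuspidal data, so that it can be continued off the unitary axis. Section \ref{Proj} constructs the projector, and the formulas are deduced in Section \ref{Last}.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}
Representations are smooth and complex, and induction is normalized. Fix a minimal parabolic subgroup $P_0=M_0N_0$, and a special maximal compact subgroup $K$ in good position relative to $M_0$. The measure $dk$ has mass one. Let $M\supseteq M_0$ be a Levi subgroup with split center $A_M$, and fix $P=MN\in\PP(M)$.

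Define $H_M:M\to\fa_M$ by $e^{\lip\chi,H_M(m)\rip}=|\chi(m)|$ for rational characters $\chi$. For $Q\in\PP(M)$ write $\Sigma(Q)$ for its reduced roots and $\hat\Delta_Q$ for its fundamental weights, and put $H_Q(nmk)=H_M(m)$ for $n\in N_Q$, $m\in M$, $k\in K$. The map $H_Q$ is proper on $\bar N_Q$. Write $(\fa_M^G)^*$ for the span of the roots. Put $W(M)=N_G(M)/M$, and choose representatives $\dot w\in K$, with $\dot 1=1$.

We take Haar measures on the root subgroups $N_\alpha$ for which all the $N_\alpha\cap K$ have the same volume, and product measures on their products. The common volume is chosen so that
\begin{equation}\label{KN}
\int_{\bar N_Q}\psi(\bar n)\,d\bar n=\int_K\psi(k)\,dk
\end{equation}
whenever $\psi(qg)=\delta_Q(q)\psi(g)$ for $q\in Q$. One choice works for all $Q$, by \cite[I.1]{W}. The measures on $G$ and $M$ are related by $dg=\delta_P(m)^{-1}dn\,dm\,d\bar n$ for $g=nm\bar n$.

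Put $\Lambda=H_M(M)/H_M(A_G)$. The map $A_G\backslash A_M\to\Lambda$ has compact kernel and finite cokernel. We give the kernel a volume equal to the order of the cokernel. Together with a measure on $A_G$, this fixes the formal degrees on $G$ and $M$.

\subsection{Intertwining Operators}
Let $\sigma$ be an irreducible representation of $M$. For $\la\in\fa^*_{M,\C}$ put $\sigma_\la=e^{\lip\la,H_M\rip}\sigma$. A function of $\la$ is called rational if it is a rational function of the character $e^{\lip\la,H_M\rip}$. Restriction to $K$ realizes all the $I_Q(\sigma_\la)$ on one space $V_Q$, and we write $I_Q(\la,\cdot)$ for the action. Let $\check V_Q$ be the corresponding space for $\check\sigma$. The operators $J_{R|Q}(\la):V_Q\to V_R$ are given on $I_Q(\sigma_\la)$ by
\begin{equation*}
J_{R|Q}(\la)\varphi(g)=\int_{N_R\cap\bar N_Q}\varphi(ug)\,du .
\end{equation*}
We use the following facts from \cite[IV]{W}.
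\begin{enumerate}
\item The integral converges absolutely when $\mathrm{Re}\lip\la,\alpha^\vee\rip\gg0$ for $\alpha\in\Sigma(Q)\cap\Sigma(\bar R)$. It is rational, with a denominator independent of $\varphi$.
\item $J_{\bar P|P}=J_{\bar P|Q}J_{Q|P}$, and likewise with $P$ and $\bar P$ exchanged.
\item $J_{Q|R}(\la)J_{R|Q}(\la)=\prod_{\alpha\in\Sigma(Q)\cap\Sigma(\bar R)}\mu_\alpha(\la)^{-1}$, for nonzero rational functions $\mu_\alpha=\mu_{-\alpha}$. The poles of the $J$'s, and the zeros and poles of the $\mu_\alpha$, lie on hyperplanes $\lip\la,\alpha^\vee\rip=\text{const}$.
\item The transpose of $J_{Q|R}(\la)$ is the operator $\check J_{R|Q}(\la)$ attached to the contragredient of $\sigma_\la$.
\end{enumerate}
Put $\mu_Q=\prod_{\alpha\in\Sigma(P)\cap\Sigma(Q)}\mu_\alpha$. Then $\mu(\sigma_\la)=\mu_P(\la)$ is Harish-Chandra's $\mu$-function for our measures.

\begin{defn}
Let $\widetilde W_\sigma$ be the finite set of pairs $(w,\kappa)$, with $w\in W(M)$ and $e^{\lip\kappa,H_M\rip}$ an unramified character, for which there is an invertible operator $A$ with
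\begin{equation*}
A\,\sigma(\dot w^{-1}m\dot w)=\sigma_\kappa(m)\,A .
\end{equation*}
Fix such an $A$, taking $A=1$ for $(1,0)$, and define $A_w:V_Q\to V_{wQ}$ by $A_w\varphi(k)=A\varphi(\dot w^{-1}k)$. Put
\begin{equation*}
B_{w,Q}(\la,\nu)=J_{P|Q}(\la)\,A_w\,J_{w^{-1}Q|P}(\nu).
\end{equation*}
\end{defn}

We suppress $\kappa$ from the notation $A_w$ and $B_{w,Q}$, and identify $W_\sigma$ with the set of pairs $(w,0)$. The operator $B_{w,Q}$ on $V_P$ commutes with $K$, but in general not with $G$. By (2) and (3),
\begin{equation}\label{detour}
B_{w,Q}(\la,\nu)=\mu_Q(\la)\,J_{P|\bar P}(\la)J_{\bar P|Q}(\la)\,A_w\,J_{w^{-1}Q|P}(\nu).
\end{equation}

Let $w\in W_\sigma$. A multiple of $A$ extends $\sigma$ to the group generated by $M$ and $\dot w$. By the theorem of Harish-Chandra, as extended to disconnected groups by Clozel \cite{Cl}, the distribution $h\mapsto\tr(A\sigma(h))$ on $M$ is a locally integrable function. This is the function $\Theta_w$ of the Introduction.

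\subsection{Densities}
For regular semisimple $\gm$, put $\mathcal T_\la(\gm)=\int_KI_P(\la,k\gm k^{-1})\,dk$. Let $K_n$ be a decreasing basis of open normal subgroups of $K$, with idempotents $e_n$.

\begin{lemma}\label{density}
Let $\gm_0$ be regular semisimple. There is an $n$ so that $\mathcal T_\la(\gm)=e_n\mathcal T_\la(\gm_0)e_n$ for all $\gm\in\gm_0K_n$ and all $\la$.
\end{lemma}

\begin{proof}
For a single $\la$ this is Harish-Chandra's theorem \cite[Theorem 2]{HC2}. For a given $n$, the unramified characters for which it holds form a Zariski closed set. A complex torus is not a countable union of proper closed subsets.
\end{proof}

So if $B$ is an operator on $V_P$ commuting with $K$, the distribution $f\mapsto\tr(B\,I_P(\la,f))$ is given on the regular set by the locally constant function $\tr(B\,\mathcal T_\la(\gm))$.

\section{The Zeta Integrals}\label{Zeta}

In this section $\sigma$ is any irreducible representation of $M$, $w\in W_\sigma$, and $Q\in\PP(M)$.

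\subsection{Shells}
For $g\in NM\bar N$ put $H(g)=H_M(m(g))$. Given
\begin{equation*}
u_1\in\bar N\cap\bar N_Q,\qquad u_2\in\bar N\cap N_{w^{-1}Q},\qquad k\in K,\qquad \gm\in G,
\end{equation*}
write $y=u_2\dot w^{-1}u_1$ and $g=yk\gm k^{-1}$. A \emph{shell} is the set on which $g\in NM\bar N$ and the triple $(H(g),H_P(y),H_Q(u_1))$ has a given value.

\begin{lemma}\label{compact}
Suppose that $\gm$ stays in a compact set. Then on each shell $u_1$ and $u_2$ are bounded, and $g$ stays in a compact subset of $NM\bar N$. The same holds with $g$ replaced by $yk\gm l^{-1}$, for $l\in K$.
\end{lemma}

\begin{proof}
The value of $H_Q(u_1)$ bounds $u_1$. Then $H_P(u_2)-H_P(y)$ is bounded, which bounds $u_2$, and hence $g$. If $g=nm\bar n$, then $H_P(\bar n)=H_P(g)-H(g)$. So $\bar n$ is bounded, and so is $nm=g\bar n^{-1}$.
\end{proof}

\begin{defn}\label{zeta}
Put
\begin{equation*}
Z_{w,Q}(\gm;\la,\la',\nu)=\iiint\phi_w(g)\,e^{\lip\la,H(g)\rip+\lip\nu-\la,H_P(y)\rip+\lip\la'-w\nu,H_Q(u_1)\rip}\,du_2\,du_1\,dk ,
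\end{equation*}
where we first integrate over each shell, and then sum over the shells.
\end{defn}

Thus $Z_{w,Q}$ is a Laurent series, whose coefficients are integrals of $\phi_w$ over compact sets.

\subsection{The Trace}
Put $\Phi_\la(g)=\delta_P^{1/2}(m(g))\,\sigma_\la(m(g))$ for $g\in NM\bar N$.

\begin{lemma}\label{kernel}
Let $\varphi\in I_{\bar P}(\sigma_\la)$. In the domain of convergence,
\begin{equation*}
J_{P|\bar P}(\la)\varphi(g)=\int_K\Phi_\la(gl^{-1})\varphi(l)\,dl .
\end{equation*}
\end{lemma}

\begin{proof}
The function $\psi(x)=\Phi_\la(gx^{-1})\varphi(x)$ satisfies $\psi(\bar px)=\delta_{\bar P}(\bar p)\psi(x)$. Its integral over $K$ is therefore unchanged by right translation of $\psi$, and by (\ref{KN}) equals $\int_N\psi(ng)\,dn$. Since $\Phi_\la(n^{-1})=1$, we have $\psi(ng)=\varphi(ng)$.
\end{proof}

\begin{prop}\label{trace}
For almost every $\gm\in G$ the following hold. Each shell integral converges absolutely. The series $Z_{w,Q}$ converges absolutely when the real parts of $-\la$, $\la'$ and $\nu$ are sufficiently $P$-dominant. Its sum is the rational function
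\begin{equation}\label{Ztrace}
Z_{w,Q}(\gm;\la,\la',\nu)=\tr\big(J_{P|\bar P}(\la)\,J_{\bar P|Q}(\la')\,A_w\,J_{w^{-1}Q|P}(\nu)\,\mathcal T_\la(\gm)\big).
\end{equation}
\end{prop}

\begin{proof}
Let $f\in C_c^\infty(G)$ be supported in the regular set, and consider the operator
\begin{equation*}
D=J_{\bar P|Q}(\la')\,A_w\,J_{w^{-1}Q|P}(\nu)\,I_P(\la,f)\,J_{P|\bar P}(\la)
\end{equation*}
on $V_{\bar P}$. For a suitable $n$ independent of the parameters, $D=e_nDe_n$. In the stated region the three intertwining integrals converge absolutely. So on the finite-dimensional spaces of $K_n$-fixed vectors each of them is an absolutely convergent Laurent series, and hence so is $D$. We expand it in the variables $\la$, $\nu-\la$, $\la'-w\nu$.

Let $\psi\in I_P(\sigma_\la)$. The element of $I_P(\sigma_\nu)$ with the same restriction to $K$ is $e^{\lip\nu-\la,H_P\rip}\psi$. The operator $A_wJ_{w^{-1}Q|P}(\nu)$ takes this into $I_Q(\sigma_{w\nu})$, and we pass to $I_Q(\sigma_{\la'})$ by multiplying with $e^{\lip\la'-w\nu,H_Q\rip}$. With Lemma \ref{kernel} this gives
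\begin{equation*}
D\varphi(k)=\iint e^{\lip\nu-\la,H_P(y)\rip+\lip\la'-w\nu,H_Q(u_1)\rip}\int_G\int_Kf(\gm)\,A\,\Phi_\la(yk\gm l^{-1})\varphi(l)\,dl\,d\gm\,du_2\,du_1 .
\end{equation*}
A Laurent coefficient $D_0$ of $D$ is obtained by fixing $H(yk\gm l^{-1})$, $H_P(y)$ and $H_Q(u_1)$. Restrict the measure $f(\gm)\,d\gm\,du_2\,du_1$ accordingly, push it forward to $M$ by $m(yk\gm l^{-1})$, and multiply by $\delta_P^{1/2}$. The map is a submersion in the variable $\gm$, and Lemma \ref{compact} applies. So the result is $h_{k,l}(m)\,dm$, where $h_{k,l}\in C_c^\infty(M)$ is locally constant in $(k,l)$. We have
\begin{equation*}
D_0\varphi(k)=\int_KA\sigma(h_{k,l})\varphi(l)\,dl .
\end{equation*}
The kernel is locally constant, has values of finite rank, and is $\bar P\cap K$-equivariant in each variable. Therefore
\begin{equation*}
\tr D_0=\int_K\int_M\Theta_w(m)h_{k,k}(m)\,dm\,dk=\int_Gf(\gm)\Big(\iiint_{\text{shell}}\phi_w(yk\gm k^{-1})\Big)d\gm .
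\end{equation*}
The same computation with $|f|$ and $|\Theta_w|$ shows that the last integral converges absolutely.

On the other hand, by Lemma \ref{density}, $\tr D$ is the integral of $f$ against the right side of (\ref{Ztrace}). That side is locally constant in $\gm$, uniformly in the parameters, and it too has an absolutely convergent Laurent expansion. So each of its coefficients equals the corresponding shell integral for almost every $\gm$. There are only countably many shells.
\end{proof}

Combining this with (\ref{detour}) gives

\begin{cor}\label{Btrace}
For almost every $\gm$, we have $\tr\big(B_{w,Q}(\la,\nu)\,\mathcal T_\la(\gm)\big)=\mu_Q(\la)\,Z_{w,Q}(\gm;\la,\la,\nu)$.
\end{cor}

{\bf Remark:} By (\ref{Ztrace}), $Z_{w,Q}$ has a denominator independent of $\gm$. If the intertwining operators have no poles, then only finitely many shells contribute and no continuation is needed. If $M=M_0$, then the shell integrals are locally constant in $\gm$, and Proposition \ref{trace} holds at every regular semisimple element.

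\subsection{Matrices}\label{Matrices}
For a maximal parabolic subgroup of $\GL_n(F)$ and $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, we have $m(g)=(a-bd^{-1}c,\,d)$. For a Borel subgroup of a split group, the coordinates of $m(g)$ are monomials in generalized principal minors of $g$, and $\phi_w$ is a product of characters of $F^\times$ evaluated at these minors.

Now suppose that $wP=\bar P$, and take $Q=\bar P$. Both unipotent groups are trivial, and
\begin{equation}\label{oneflag}
Z_{w,\bar P}(\gm;\la,\la',\nu)=\int_K\phi_w(\dot w^{-1}k\gm k^{-1})\,e^{\lip\la,H(\dot w^{-1}k\gm k^{-1})\rip}\,dk .
\end{equation}
We write this out for a symplectic space $\mathbf V=\mathbf W\oplus\mathbf X\oplus\mathbf W'$ with form $\Psi$, decomposed as in \cite{MS1}. Let $P$ be the stabilizer of $\mathbf W$, so that $M=\GL(\mathbf W)\times\Sp(\mathbf X)$. Let $K$ be the stabilizer of a self-dual lattice $L$ adapted to the decomposition, and let $\dot w$ be trivial on $\mathbf X$.

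Let $U$ be an isotropic subspace with $\dim U=\dim\mathbf W$, and suppose that the bilinear form $\eta_U(a,b)=\Psi(a,\gm b)$ on $U$ is nondegenerate. For $x\in U^\perp$ there is then a unique $u\in U$ with $\gm(x+u)\in U^\perp$. The rule $x\mapsto\gm(x+u)$ defines an isometry $\Norm_U(\gm)$ of $U^\perp/U$. For $U=\mathbf W'$, and $\gm$ the element $n(\xi,\eta)\in N$ of \cite{MS1}, one finds $u=-\eta^{-1}\xi x$ and
\begin{equation*}
\Norm_{\mathbf W'}(n(\xi,\eta))=1+\xi^*\eta^{-1}\xi .
\end{equation*}
This is the Goldberg--Shahidi Norm.

The pair $(\eta_{\mathbf W'},\Norm_{\mathbf W'})$ is unchanged when $\gm$ is multiplied by $\bar N$ on either side. It identifies $\dot wM$ with the product of $\Sp(\mathbf X)$ and the set of nondegenerate forms on $\mathbf W'$. So it computes $\dot w\,m(\dot w^{-1}\gm)$. Let $\sigma=\tau\otimes\rho$, and write $\Theta_{\tilde\tau}$ for the twisted character of $\tau$, viewed as a function of bilinear forms. With $U=k^{-1}\mathbf W'$, the integral (\ref{oneflag}) becomes
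\begin{equation}\label{pairing}
\int\Theta_{\tilde\tau}(\eta_U)\,\Theta_\rho(\Norm_U(\gm))\,|\det\eta_U|^{\,s-\frac12(\dim\mathbf W+\dim\mathbf X+1)}\,dU .
\end{equation}
Here $dU$ is the $K$-invariant probability measure on the isotropic Grassmannian, the determinant is taken in a basis of $U\cap L$, and $\la$ corresponds to $|\det|^{-s}$.

\section{Truncated Inner Products}\label{Inner}

In this section and the next, $\sigma$ is supercuspidal and its central character is unitary on $A_G$. The parameters $\la,\nu$ lie in $(\fa_M^G)^*_\C$. Some twist $\sigma_\la$ is unitary, and $d(\sigma)$ is its formal degree. Fix $v\in V_P$ and $\check v\in\check V_P$.

An \emph{exponential polynomial} on a finitely generated abelian group is a finite sum $\sum_\chi\chi\,p_\chi$, with distinct characters $\chi$ and polynomials $p_\chi$. The $p_\chi$ are uniquely determined. We will use the following elementary fact.
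\begin{itemize}
\item[(E)] If an exponential polynomial on $\mathbb Z$ is $o(n^r)$ as $n\to+\infty$, then it contains no term $n^j\zeta^n$ with $|\zeta|>1$, and none with $|\zeta|=1$ and $j\geq r$.
\end{itemize}

\subsection{Arthur's Formula}
Let $\Lambda_0=H_{M_0}(M_0)/H_{M_0}(A_G)$. Its dominant elements index the double cosets of $K$ in $A_G\backslash G$. For $S\in\Lambda_0$, let $G^S$ be the union of those double cosets whose index $Y$ satisfies $\lip\varpi,Y-S\rip\leq0$ for all $\varpi\in\hat\Delta_{P_0}$. It is compact.

\begin{defn}
Define an operator on $V_P$ by
\begin{equation*}
\Omega^S(\la,\nu)\varphi=\int_{G^S}\lip I_P(\nu,x^{-1})\varphi,\check v\rip\,I_P(\la,x)v\,dx .
\end{equation*}
\end{defn}
Its matrix coefficients are Laurent polynomials in the characters attached to $\la$ and $\nu$.

For $Q\in\PP(M)$, choose $w_0\in W(M_0)$ with $w_0P_0\subseteq Q$, and let $S_Q$ be the image of $w_0S$ in $\Lambda$. The map $S\mapsto S_Q$ is a surjective homomorphism. For $X,X'\in\Lambda$, write $X\leq_QX'$ if $\lip\varpi,X-X'\rip\leq0$ for all $\varpi\in\hat\Delta_Q$. Put
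\begin{equation*}
\eps_Q(z)=\sum_{X\in\Lambda,\ X\leq_Q0}e^{\lip z,X\rip}.
\end{equation*}
This continues to a rational function of the character $e^{\lip z,\cdot\rip}$ of $\Lambda$, with poles on hyperplanes $\lip z,\alpha^\vee\rip=\text{const}$. Note that for $(w,\kappa)\in\widetilde W_\sigma$, comparing central characters shows that $e^{\lip\kappa,\cdot\rip}$ is a character of $\Lambda$.

\begin{defn}
Put $\beta_{w,Q}(\la,\nu)=\lip J_{P|w^{-1}\bar Q}(\nu)A_w^{-1}J_{\bar Q|P}(\la)v,\check v\rip$, and
\begin{equation*}
\omega^S(\la,\nu)=\frac1{d(\sigma)}\sum_{(w,\kappa)\in\widetilde W_\sigma}\ \sum_{Q\in\PP(M)}e^{\lip\la-w\nu-\kappa,S_Q\rip}\,\eps_Q(\la-w\nu-\kappa)\,\beta_{w,Q}(\la,\nu)\,B_{w,Q}(\la,\nu).
\end{equation*}
\end{defn}

From now on we fix a strictly dominant element $T\in\Lambda_0$.

\begin{prop}[Arthur]\label{Arthur}
Suppose that $\sigma$ is unitary, and that $\la,\nu$ are imaginary and in general position. For any $S\in\Lambda_0$, each matrix coefficient of $\Omega^{S+nT}(\la,\nu)-\omega^{S+nT}(\la,\nu)$ tends to $0$ as $n\to\infty$.
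\end{prop}

\begin{proof}
This is Theorem 8.1 of \cite{A1}, which we translate into our notation. The number $\lip\Omega^S\varphi,\check\varphi\rip$ is the truncated inner product of two Eisenstein integrals. Arthur's theorem says that, as $S$ tends to infinity in a closed cone inside the open chamber, it is asymptotic to the truncated inner product of their constant terms. With the $c$-functions written as intertwining operators \cite[V.1]{W}, the latter is
\begin{equation}\label{ct}
\sum_{Q\in\PP(M)}\ \sum_{w\in W(M)}\ \sum_{X\leq_QS_Q}\ \int_{K\times K}\int_{M_X}\lip\sigma_\la(m)a,\check b\rip\,\lip\sigma_\nu(\dot w^{-1}m^{-1}\dot w)b,\check a\rip\,dm\,dk_1\,dk_2 .
\end{equation}
Here $M_X$ is the fibre of $A_G\backslash M\to\Lambda$ over $X$, the sum over $X$ is defined by continuation, and
\begin{equation*}
\begin{aligned}
a&=(J_{\bar Q|P}(\la)v)(k_2),&\qquad \check a&=(\check J_{w^{-1}\bar Q|P}(\nu)\check v)(\dot w^{-1}k_2),\\
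\check b&=(\check J_{Q|P}(\la)\check\varphi)(k_1),& b&=(J_{w^{-1}Q|P}(\nu)\varphi)(\dot w^{-1}k_1).
\end{aligned}
\end{equation*}
(Arthur sums over a standard parabolic subgroup and two Weyl elements. Conjugating by one of the two gives our indexing. The usual constants $\gm(G|M)$ are absorbed in our measures.)

Schur orthogonality on $A_M\backslash M$, followed by Fourier inversion on the cokernel of $A_G\backslash A_M\to\Lambda$, shows that the integral over $M_X$ equals
\begin{equation*}
\frac1{d(\sigma)}\sum_{\kappa:\ (w,\kappa)\in\widetilde W_\sigma}e^{\lip\la-w\nu-\kappa,X\rip}\,\lip Ab,\check b\rip\,\lip A^{-1}a,\check a\rip .
\end{equation*}
By fact (4) of Section \ref{Prelim}, the integral of $\lip Ab,\check b\rip$ over $k_1$ is $\lip B_{w,Q}\varphi,\check\varphi\rip$, and the integral of $\lip A^{-1}a,\check a\rip$ over $k_2$ is $\beta_{w,Q}$. Summing over $X$, we see that (\ref{ct}) is $\lip\omega^S\varphi,\check\varphi\rip$.
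\end{proof}

\subsection{Exactness}
Non-cuspidal discrete series occur off the unitary axis, where Proposition \ref{Arthur} says nothing. To get there we remove the error term.

\begin{lemma}\label{unitary}
Suppose that $\sigma$ is unitary and $\la,\nu$ are imaginary. For large $n$, the sequence $\lip\Omega^{S+nT}(\la,\nu)\varphi,\check\varphi\rip$ is an exponential polynomial in $n$ with unitary characters.
\end{lemma}

\begin{proof}
For dominant $Y\in\Lambda_0$, let $h(Y)$ be the integral of
\begin{equation*}
\lip I_P(\nu,x^{-1})\varphi,\check v\rip\,\lip I_P(\la,x)v,\check\varphi\rip
\end{equation*}
over the double coset with index $Y$. Let $\ell(Y)$ be the least $n\geq0$ for which $G^{S+nT}$ contains this double coset. The generating series of our sequence is
\begin{equation}\label{series}
(1-z)^{-1}\sum_Yh(Y)z^{\ell(Y)}.
\end{equation}

Choose a large constant $C$, and sort the $Y$ according to the set of simple roots $\alpha$ with $\lip\alpha,Y\rip\geq C$. This set corresponds to a standard parabolic subgroup $R=LN_R$. Each part is a finite disjoint union of sets $Y_0+\Gamma$, where $\Gamma$ is a free monoid generated by dominant elements of $A_L$. As $a$ runs over $\Gamma$, the volume of the double coset with index $Y_0+a$ is proportional to $\delta_R(a)$.

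Only finitely many $K$-translates of the four vectors occur. So if $C$ is large enough, Casselman's theorem on asymptotics \cite[I.4]{W} shows that each of the two matrix coefficients is $\delta_R(a)^{-1/2}$ times an exponential polynomial in $a$. Its characters are exponents of a normalized Jacquet module. By the geometric lemma they are unitary, since $\sigma$ is unitary and supercuspidal. Thus $h$ is an exponential polynomial on $Y_0+\Gamma$, with unitary characters.

The function $\ell$ is the ceiling of the maximum of finitely many rational affine forms. Hence $Y_0+\Gamma$ is a finite disjoint union of translates of free monoids, on each of which $\ell$ is affine. Its slopes along the generators are positive, since the fibres of $\ell$ are finite. Summing geometric series, we find that (\ref{series}) is a rational function with all its poles on the unit circle.
\end{proof}

\begin{prop}\label{exact}
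Let $S\in\Lambda_0$, $\varphi\in V_P$ and $\check\varphi\in\check V_P$. For all sufficiently large $n$,
\begin{equation*}
\lip\Omega^{S+nT}(\la,\nu)\varphi,\check\varphi\rip=\lip\omega^{S+nT}(\la,\nu)\varphi,\check\varphi\rip
\end{equation*}
as rational functions of $(\la,\nu)$.
\end{prop}

\begin{proof}
Twisting $\sigma$ translates $\la$, $\nu$ and the $\kappa$, and leaves $\la-w\nu-\kappa$ unchanged. So we may assume that $\sigma$ is unitary. Take $\la,\nu$ imaginary and in general position. By Lemma \ref{unitary} and the definition of $\omega^S$, the difference of the two sides is, for large $n$, an exponential polynomial with unitary characters. It tends to $0$ by Proposition \ref{Arthur}. By (E) it vanishes for $n\geq n_0(\la,\nu)$. Some value of $n_0$ serves on a set of imaginary parameters of positive measure, and such a set is Zariski dense.
\end{proof}

\section{The Projector}\label{Proj}

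Let $\pi$ be an irreducible tempered representation of $G$. By Jacquet's theorem we may realize it as a subspace of $V_P$, stable under $I_P(0,\cdot)$, for a suitable $P$ and supercuspidal $\sigma$. We now take $v\in\pi$ and $\lip v,\check v\rip=1$.

\subsection{Growth}
The following is the asymptotic Schur orthogonality of Kazhdan and Yom Din \cite{KY}. Since our sets $G^S$ differ from theirs, we include a proof.

\begin{lemma}\label{growth}
The operator $\Omega^S(0,0)$ maps $V_P$ into $\pi$. There are an integer $r\geq0$ and a number $c>0$, depending only on $\pi$ and $T$, so that
\begin{equation*}
\lip\Omega^{S+nT}(0,0)\varphi,\check\varphi\rip=c\,n^r\lip\varphi,\check\varphi\rip+o(n^r)
\end{equation*}
for all $S\in\Lambda_0$, $\varphi\in\pi$ and $\check\varphi\in\check V_P$. If $\pi$ is square-integrable, then $r=0$ and $c=d(\pi)^{-1}$.
\end{lemma}

\begin{proof}
The first statement is clear, and the last is Schur orthogonality.

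Fix an invariant inner product on $\pi$ and a unit vector $v_0$. Let $q_n$ be the integral of $|(\pi(x)v_0,v_0)|^2$ over $G^{nT}$. This is a matrix coefficient of $\Omega^{nT}(0,0)$ for a particular choice of the four vectors. Restricting Proposition \ref{exact} to a generic line through $0$ and taking the constant term, we see that $q_n$ is an exponential polynomial for large $n$.

The sequence $q_n$ is positive and nondecreasing, and has polynomial growth because $\pi$ is tempered. By (E), $q_n=n^r(g(n)+o(1))$ for some $r\geq0$, where $g\neq0$ is a linear combination of unitary characters. Monotonicity gives $\liminf\,(g(n+1)-g(n))\geq0$. This difference is almost periodic with mean zero, so it vanishes. Thus $q_n\sim c\,n^r$ with $c>0$.

Given $g_1,g_2\in G$ and $S$, there is a $j$ so that
\begin{equation*}
G^{(n-j)T}\subseteq g_1G^{S+nT}g_2\subseteq G^{(n+j)T}
\end{equation*}
for all $n$, and we have $q_{n+j}-q_{n-j}=o(n^r)$. Every matrix coefficient of $\pi$ is a linear combination of two-sided translates of $(\pi(x)v_0,v_0)$. By the Cauchy--Schwarz inequality, the forms
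\begin{equation*}
n^{-r}\int_{G^{S+nT}}(\pi(x)v_1,v_2)\,\overline{(\pi(x)v_3,v_4)}\,dx
\end{equation*}
are therefore pointwise bounded, and each pointwise limit of a subsequence is $G\times G$-invariant, with value $c$ at $(v_0,v_0,v_0,v_0)$. By Schur's lemma the limit is $c\,(v_1,v_3)\overline{(v_2,v_4)}$. Since $\pi$ has countable dimension, the whole sequence converges. Finally, the restrictions of $\check v$ and $\check\varphi$ to $\pi$ are inner products with vectors of $\pi$.
\end{proof}

\subsection{Separation of Exponents}

\begin{lemma}\label{separate}
Let $\mathcal F=\sum_\chi\chi\,p_\chi$ be an exponential polynomial on $\Lambda_0$. Suppose there is a constant $a$ so that $\mathcal F(S+nT)=a\,n^r+o(n^r)$ for every $S$. Then the coefficient of $n^r$ in $p_1(nT)$ is $a$.
\end{lemma}

\begin{proof}
Let $q_\chi(S)$ be the coefficient of $n^r$ in $p_\chi(S+nT)$; it is a polynomial in $S$. By (E),
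\begin{equation*}
\sum_{\chi:\ \chi(T)=1}\chi(S)\,q_\chi(S)=a
\end{equation*}
for all $S$. By uniqueness $q_1=a$. Now put $S=0$.
\end{proof}

Call $(\la,\nu)$ \emph{generic} if none of $\la$, $\nu$, and $\la-w\nu$ for $w\in W(M)$, is orthogonal to a coroot. Then all of the operators and scalars above restrict to meromorphic functions of $t$ on the line $(t\la,t\nu)$.

\begin{defn}
With $r$ as in Lemma \ref{growth}, put
\begin{equation*}
E(\la,\nu)=\frac1{d(\sigma)}\sum_{w\in W_\sigma}\ \sum_{Q\in\PP(M)}\frac{\lip\la-w\nu,T_Q\rip^r}{r!}\,\eps_Q(\la-w\nu)\,\beta_{w,Q}(\la,\nu)\,B_{w,Q}(\la,\nu).
\end{equation*}
\end{defn}

\begin{prop}\label{projector}
Let $(\la,\nu)$ be generic. Then $E(t\la,t\nu)$ is holomorphic at $t=0$, and its value there is $c$ times a projection of $V_P$ onto $\pi$.
\end{prop}

\begin{proof}
Fix $\varphi\in V_P$, $\check\varphi\in\check V_P$ and $j\leq0$. Let $\mathcal F_j(S)$ be the coefficient of $t^j$ in the Laurent expansion of $\lip\omega^S(t\la,t\nu)\varphi,\check\varphi\rip$. The term of $\omega^S$ indexed by $(w,\kappa)$ and $Q$ depends on $S$ only through
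\begin{equation*}
e^{-\lip\kappa,S_Q\rip}\,e^{t\lip\la-w\nu,S_Q\rip}.
\end{equation*}
So $\mathcal F_j$ is an exponential polynomial on $\Lambda_0$, with characters $S\mapsto e^{-\lip\kappa,S_Q\rip}$. Since $S\mapsto S_Q$ is surjective, the trivial character comes exactly from the terms with $\kappa=0$, that is, from $W_\sigma$. Expanding the second exponential at $S=nT$, we see that the coefficient of $n^r$ in $p_1(nT)$ is the coefficient of $t^j$ in $\lip E(t\la,t\nu)\varphi,\check\varphi\rip$.

By Proposition \ref{exact}, for large $n$ the number $\mathcal F_j(S+nT)$ is the coefficient of $t^j$ in the entire function $\lip\Omega^{S+nT}(t\la,t\nu)\varphi,\check\varphi\rip$. We now apply Lemma \ref{separate} three times. If $j<0$ we may take $a=0$, so $E$ is holomorphic. If $j=0$ and $\check\varphi$ annihilates $\pi$, then $a=0$ by Lemma \ref{growth}, so the value of $E$ has image in $\pi$. If $j=0$ and $\varphi\in\pi$, then $a=c\lip\varphi,\check\varphi\rip$, so the value of $E$ acts on $\pi$ by $c$.
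\end{proof}

{\bf Remark:} Here is a check on the normalizations. Let $\pi$ be the Steinberg representation of $\PGL_2(F)$, let $q$ be the residual cardinality, and give $K$ volume one in $G$. Then $\sigma=|\cdot|^{1/2}$, $W_\sigma=1$, and $d(\sigma)^{-1}=1+q^{-1}$. We may take $\la=0$, and then only $Q=\bar P$ contributes. With $\sigma_\nu=|\cdot|^{\frac12+t}$, the proposition gives
\begin{equation*}
d(\pi)^{-1}=\lim_{t\to0}\frac{(1+q^{-1})\,\mu(\sigma_\nu)^{-1}}{1-q^{-t}}=\frac2{q-1},
\end{equation*}
which is the known value.

\section{The Integration Formulas}\label{Last}

\subsection{Plancherel Measure and Weighted Characters}\label{Planch}
Let $\sigma$ again be any irreducible representation of $M$. The quotient $M\backslash G$ is covered by $\bar NK$, and we give it the invariant measure $dx=d\bar n\,dk$. Let $\theta_Q(\zeta)$ be Arthur's normalized product of the $\lip\zeta,\alpha^\vee\rip$ over the simple roots of $Q$. Recall that
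\begin{equation*}
\begin{split}
v_M(x)&=\lim_{\zeta\to0}\sum_Q\theta_Q(\zeta)^{-1}e^{\lip\zeta,H_P(x)-H_Q(x)\rip},\\
\mathcal J_M(\sigma_\la,\gm)&=\lim_{\zeta\to0}\sum_Q\theta_Q(\zeta)^{-1}\tr\big(J_{Q|P}(\la)^{-1}J_{Q|P}(\la+\zeta)\,\mathcal T_\la(\gm)\big).
\end{split}
\end{equation*}

\begin{defn}
The symbol $\int^*_{M\backslash G}$ means the following. Insert the factor $e^{\lip\xi,H_P(x)-H_{\bar P}(x)\rip}$. Sum over the shells on which $H(x\gm x^{-1})$ and $H_P(x)-H_{\bar P}(x)$ are fixed. Continue the sum as a rational function of $(\la,\xi)$, and put $\xi=0$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{planch}]
Take $w=1$ in Definition \ref{zeta}. Then $y=u_2u_1$ runs over $\bar N$. For $x=yk$ we have $H_{\bar P}(x)=0$, $H_Q(x)=H_Q(u_1)$, and $m(yk\gm k^{-1})=m(x\gm x^{-1})$. Thus
\begin{equation}\label{w=1}
Z_{1,Q}(\gm;\la,\la+\xi,\la+\xi+\zeta)=\int_{M\backslash G}\phi_{\sigma_\la}(x\gm x^{-1})\,e^{\lip\xi,H_P(x)-H_{\bar P}(x)\rip+\lip\zeta,H_P(x)-H_Q(x)\rip}dx ,
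\end{equation}
summed over shells. This converges for $\zeta$ near $0$ when $-\la$ and $\la+\xi$ are very dominant. By Proposition \ref{trace}, its continuation at $\xi=0$ is
\begin{equation*}
\mu(\sigma_\la)^{-1}\tr\big(J_{Q|P}(\la)^{-1}J_{Q|P}(\la+\zeta)\,\mathcal T_\la(\gm)\big).
\end{equation*}
Putting $\zeta=0$ gives the first identity. The limits defining $v_M$ and $\mathcal J_M$ are given by one and the same linear combination of derivatives at $\zeta=0$. These derivatives commute with the convergent sum and with its continuation, which gives the second identity.
\end{proof}

\subsection{Orbital Integrals}
Let $\mathcal X$ be Arthur's space of conjugacy classes of pairs $(M,\tau)$, with $\tau$ one of the basic elliptic tempered virtual representations of $M$; see \cite{A2}, \cite[\S2.7]{BP}. The constituents of $\tau$ have a common $\mu$-function $\mu(\tau)$. We define $\phi_\tau$ and $\mathcal J_M(\tau,\cdot)$ by linearity. For regular elliptic $\gm$ and $f\in C_c^\infty(G)$, put $O_\gm(f)=\int_{A_G\backslash G}f(x^{-1}\gm x)\,dx$.

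A function $f_1\in C_c^\infty(G)$ supported in the regular elliptic set is strongly cuspidal. For it the local trace formula reads
\begin{equation}\label{LTF}
\int_Gf_1(\gm)O_\gm(f)\,d\gm=\int_{\mathcal X}(-1)^{\dim A_M/A_G}\,\mathcal J_M(\tau,f_1)\,\Theta_{I_P(\bar\tau)}(f)\,d\tau ,
\end{equation}
where $d\tau$ is the explicit measure of \cite[\S\S2.7, 5.5]{BP}, including its determinant factor. The formula is stated there with normalized intertwining operators. This makes no difference, because the weighted characters of $f_1$ relative to proper parabolic subgroups vanish \cite[\S5.3]{BP}.

\begin{cor}\label{FT}
For almost every regular elliptic $\gm$ and all $f\in C_c^\infty(G)$,
\begin{equation*}
O_\gm(f)=\int_{\mathcal X}(-1)^{\dim A_M/A_G}\,\mu(\tau)\Big(\int^*_{M\backslash G}\phi_\tau(x\gm x^{-1})\,v_M(x)\,dx\Big)\Theta_{I_P(\bar\tau)}(f)\,d\tau .
\end{equation*}
\end{cor}

\begin{proof}
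The space $\mathcal X$ has countably many components, and finitely many of them contribute for a given $f$. On these, $\mathcal J_M(\tau,\gm)$ is locally constant in $\gm$ uniformly in $\tau$, by Lemma \ref{density}. Shrink the support of $f_1$ to $\gm$ in (\ref{LTF}), and apply Theorem \ref{planch}.
\end{proof}

\subsection{Reducible Unitary Induction}
We return to the situation of Goldberg and Shahidi. Let $P$ be maximal and $\sigma$ square-integrable, with $W_\sigma=\{1,w\}$ and $\mu(\sigma)\neq0$. Then $J_{P|\bar P}(\la)$ is holomorphic at $0$, and $I_P(\sigma)=\pi^+\oplus\pi^-$; see \cite{Si}. If we scale $A$ so that $A^2=\sigma(\dot w^2)$, the two summands are the eigenspaces of the involution $\mu(\sigma)^{1/2}J_{P|\bar P}(0)A_w$. Proposition \ref{trace} and (\ref{oneflag}) give

\begin{cor}
For almost every $\gm$, with the integral defined by continuation from (\ref{oneflag}),
\begin{equation*}
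\Theta_{\pi^+}(\gm)-\Theta_{\pi^-}(\gm)=\mu(\sigma)^{1/2}\int_K\phi_w(\dot w^{-1}k\gm k^{-1})\,dk .
\end{equation*}
For a symplectic group the integral is the pairing (\ref{pairing}) at $s=0$.
\end{cor}

For $\SL_2$ and elliptic $\gm$, the form $\eta_U$ comes from a multiple of the norm form of $F[\gm]$. The integral then vanishes unless $\sigma$ is the quadratic character attached to $F[\gm]$, in agreement with \cite{GGP}.

\subsection{Tempered Characters}
Let $\pi$, $\sigma$, $v$, $\check v$, $r$ and $c$ be as in Section \ref{Proj}. The coefficients of the Introduction are
\begin{equation*}
c_{w,Q}(\la,\nu)=\mu_Q(\la)\,\eps_Q(\la-w\nu)\,\beta_{w,Q}(\la,\nu).
\end{equation*}

\begin{thm}\label{tempered}
Let $\pi$ be an irreducible tempered representation of $G$. For almost every $\gm\in G$,
\begin{equation*}
\Theta_\pi(\gm)=\frac1{c\,d(\sigma)}\lim_{(\la,\nu)\to0}\ \sum_{w\in W_\sigma}\ \sum_{Q\in\PP(M)}\frac{\lip\la-w\nu,T_Q\rip^r}{r!}\,c_{w,Q}(\la,\nu)\,Z_{w,Q}(\gm;\la,\la,\nu),
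\end{equation*}
the limit being taken along the line through any generic point.
\end{thm}

\begin{proof}
By Corollary \ref{Btrace}, the double sum equals $d(\sigma)\tr\big(E(\la,\nu)\,\mathcal T_\la(\gm)\big)$. By Lemma \ref{density}, this trace can be computed on one finite-dimensional space for all $(\la,\nu)$. By Proposition \ref{projector}, it tends to $c\,\tr(\Pi\,\mathcal T_0(\gm))$, where $\Pi$ is a projection onto $\pi$. Since $\mathcal T_0(\gm)$ preserves $\pi$,
\begin{equation*}
\tr(\Pi\,\mathcal T_0(\gm))=\tr\int_K\pi(k\gm k^{-1})\,dk=\Theta_\pi(\gm).\qedhere
\end{equation*}
\end{proof}

By the Langlands classification, every irreducible character of $G$ is an integral combination of characters induced from twists of tempered ones. Given these integers, Theorem \ref{tempered} and van Dijk's formula express it through twisted supercuspidal characters.

{\bf Remark:} Suppose that $P$ is maximal and $\pi$ is square-integrable. Then $\pi$ is the kernel of $J_{\bar P|P}(0)$ and the image of $J_{P|\bar P}(0)$, and $\mu$ has a simple pole at $\sigma$; see \cite{Si2}. Let $\zeta\neq0$ lie in $(\fa_M^G)^*$. Differentiating $J_{P|\bar P}J_{\bar P|P}=\mu^{-1}$ along $\zeta$ shows that $(\Res\mu)\,J_{P|\bar P}(0)J'_{\bar P|P}(0)$ is a projection onto $\pi$. By (\ref{w=1}) with $Q=\bar P$, the character is then a single integral:
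\begin{equation*}
\Theta_\pi(\gm)=\Res_{t=0}\mu(\sigma_{t\zeta})\int^*_{M\backslash G}\phi_\sigma(x\gm x^{-1})\,\lip\zeta,H_P(x)-H_{\bar P}(x)\rip\,dx .
\end{equation*}

For square-integrable $\pi$ and arbitrary $P$ we have $r=0$ and $c=d(\pi)^{-1}$, by Lemma \ref{growth}. Theorem \ref{tempered} then becomes Theorem \ref{main}.

\end{document}
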